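\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\begin{center}
{\bfseries\Large A Crystallographic Restriction for\\[2pt]
Ultra-discrete Periodic Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which periodic rational systems, with or without subtraction, project to periodic equations of the usual max-plus algebra. We then bound the period $N$ of the max-plus equation explicitly in terms of the number $n$ of variables: if $N$ has $s$ distinct prime factors, then $N\le 2^{n+s}$, so that $N\le 2^{n+o(n)}$. The same bound holds for the period of every subtraction-free periodic system. To our knowledge, explicit bounds were available only for $n\le 3$.
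\end{abstract}

\begin{center}
PACS numbers: 02.30.Ik, 05.45.-a
\end{center}

\section{Introduction}

Ultra-discretization turns a rational difference equation into a piecewise linear one, and it links soliton equations with cellular automata \cite{TTMS}. It rests on the limit
\[
\lim_{\epsilon\to+0}\epsilon\log(e^{X/\epsilon}+e^{Y/\epsilon})=\max(X,Y),
\]
which has no counterpart for a difference. Ochiai \cite{Ochiai} supplied one by constructing the inversible Max-Plus algebra $\Omega$, with a subalgebra $\Omega_0$ and a projection $P:\Omega_0\to\Z$. He showed that a periodic recursive equation stays periodic on $\Omega$, and that its solutions lying in $\Omega_0$ project to periodic solutions on $\Z$. Subtraction has since been studied through non-cancellation conditions \cite{KL} and through valued fields \cite{Ormerod}.

Two questions remain. Which periodic equations with subtraction give periodic equations on $\Z$? And which periods arise in this way? The max-plus algebra itself imposes no restriction, since piecewise linear maps of the plane with integer coefficients have all periods \cite{CNR}.

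The strongest earlier results on the second question come from birational geometry. Moraga \cite[Theorem 2]{Moraga} proved that a finite group of automorphisms of an $n$-dimensional log Calabi--Yau pair acts on the dual complex through a group of order at most $c(n)$. In our setting this action is the max-plus equation. No value of $c(n)$ is given, and results of this type go back to the boundedness of Fano varieties \cite{PS,Birkar}. Explicit constants were obtained by Wang \cite{Wang} for $n=2,3$, starting from the classification of surfaces.

In this paper we answer the first question and give an explicit bound for the second, in every dimension. Let $F=(F_1,\dots,F_n)$ be a rational map in $x_1,\dots,x_n$ with complex coefficients. Suppose that $F$ is periodic, that is, $F^m=\id$ for some $m\ge1$. The period always means the least such $m$. A recursive equation of order $n$ is the case $F=(x_2,\dots,x_n,f)$. Expand numerators and denominators into distinct monomials, and replace
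\[
c\,x_1^{a_1}\cdots x_n^{a_n}\longrightarrow a_1X_1+\dots+a_nX_n,\qquad
\pm\longrightarrow\max,\qquad /\longrightarrow -.
\]
This gives the max-plus map $\T F:\R^n\to\R^n$. Set
\[
J(F)=\det\Bigl(\frac{x_j}{F_i}\frac{\partial F_i}{\partial x_j}\Bigr).
\]
Our results are as follows.
\begin{list}{}{}
\item (1) $\T F$ is periodic if and only if $J(F)=\pm1$. For rational coefficients, this holds if and only if every integer solution of the max-plus equation comes from a solution on $\Omega$, which need not lie in $\Omega_0$ (Theorem \ref{thm:projection}).
\item (2) In this case, write the period of $\T F$ as $N=q_1\cdots q_s$, where the $q_i>1$ are powers of distinct primes. Then (Theorem \ref{thm:main})
\begin{equation}\label{eq:main}
N\le 2^{n+s},\qquad \sum_{i=1}^{s}\Bigl\lceil\frac{q_i}{2}\Bigr\rceil\le 2^n-1 .
\end{equation}
\item (3) The period of $F$ is then $N$ or $2N$ if the coefficients are real. Every subtraction-free periodic $F$ satisfies $J(F)=\pm1$ and has period exactly $N$ (Theorem \ref{thm:period}).
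\item (4) For $n\ge2$, a finite group of maps with $J=\pm1$ induces at most $2^{O(n^2\log n)}$ max-plus maps (Theorem \ref{thm:groups}).
\end{list}
The main result is (2). It needs no assumption on the degree of $F$ or on the fixed points of the iterates of $\T F$. It is sharp for $n\le2$. We do not claim sharpness for larger $n$. For comparison, the largest period of a linear max-plus map is $\exp((1+o(1))\sqrt{n\log n})$ \cite{LN}.

The proof reduces $F$ to characteristic two. There the Cartier operator \cite{BK} produces, from two rational functions, a third whose degrees are at most the averages of theirs. This allows us to adapt Minkowski's argument on lattice points modulo $2$ \cite{Minkowski} to a nonlinear action. The relation between $J=\pm1$ and the functoriality of $\T$ is known in essence \cite{Usnich,GHK,DR}, and we include proofs in the form we need. The minimal elements of Section \ref{sec:Gamma} are an elementary analogue, in characteristic two, of the valuatively independent bases of Blum and Liu \cite{BL}.

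\section{Periods of max-plus maps}

\subsection{Definition of $\T$}

Let $k$ be a field with a non-archimedean absolute value $|\cdot|$ and residue field $\kappa$, and write $k(x)=k(x_1,\dots,x_n)$. For $V\in\R^n$ and a Laurent polynomial $A=\sum_a c_ax^a$, set
\[
\deg_VA=\max_{c_a\neq0}\bigl(\log|c_a|+\langle a,V\rangle\bigr).
\]
Put $\deg_V(A/B)=\deg_VA-\deg_VB$ and $\deg_V0=-\infty$. Then $-\deg_V$ is a valuation of $k(x)$. Define
\[
\T F(V)=(\deg_VF_1,\dots,\deg_VF_n).
\]
This map is piecewise affine, by which we mean continuous and affine on each of finitely many polyhedra covering $\R^n$. The trivial absolute value gives the map of the Introduction. The residue field of $-\deg_0$ is $\kappa(x)$, and we write $\bar h$ for the residue of $h$ when $\deg_0h\le0$.

Let $\omega=d\log x_1\wedge\dots\wedge d\log x_n$, so that $F^*\omega=J(F)\omega$. We call $F$ \emph{unimodular} if it is birational and $J(F)=\pm1$. The unimodular maps form a group.

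\begin{lemma}\label{lem:residue}
Let $F$ be unimodular with $\T F(0)=0$. Then $\bar F_1,\dots,\bar F_n$ are algebraically independent over $\kappa$, and $J(\bar F)=\pm1$. For $h\in k(x)$ we have $\deg_0(h\circ F)=\deg_0h$. If this number is zero, then $\overline{h\circ F}=\bar h\circ\bar F$.
\end{lemma}

\begin{proof}
The derivations $x_j\partial/\partial x_j$ preserve the ring $\{\deg_0\le0\}$ and commute with taking residues. Hence $J(\bar F)=\pm1$. A nonzero Jacobian implies algebraic independence in any characteristic. So if $A$ is a polynomial with $\deg_0A=0$, the residue $\bar A(\bar F)$ of $A(F)$ is nonzero. Every nonzero $h$ is a constant times a quotient of two such polynomials, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:functor}
If $F$ is unimodular, then
\begin{equation}\label{eq:functor}
\deg_V(h\circ F)=\deg_{\T F(V)}h\qquad(h\in k(x),\ V\in\R^n).
\end{equation}
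In particular, $\T(G\circ F)=\T G\circ\T F$ for unimodular $F$ and $G$.
\end{lemma}

\begin{proof}
Extending the valued field changes no degree, so we may assume $|k^\times|=\R_{>0}$. Choose $\alpha,\beta\in(k^\times)^n$ with $(\log|\alpha_i|)_i=V$ and $(\log|\beta_i|)_i=\T F(V)$. With products taken componentwise, $E(x)=\beta^{-1}F(\alpha x)$ is unimodular and $\T E(0)=0$. Lemma \ref{lem:residue} gives
\[
\deg_V(h\circ F)=\deg_0h(\beta E(x))=\deg_0h(\beta x)=\deg_{\T F(V)}h. \qedhere
\]
\end{proof}

From now on $\deg_V$ and $\T$ refer to the trivial absolute value. Call $V$ \emph{generic} if its coordinates are linearly independent over $\Q$. For generic $V$, each $h\neq0$ has a unique leading monomial $\ini_Vh=cx^a$, characterized by $\deg_V(h-cx^a)<\deg_Vh$. We call $a$ the \emph{leading exponent}. Near $V$, the map $\T F$ is given by the integer matrix $M$ whose rows are the leading exponents of the $F_i$. If $\T F$ is injective, then $\det M\ne0$, and $\T F(V)=MV$ is again generic.

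\subsection{Reduction to characteristic two}

\begin{lemma}\label{lem:topology}
Let $\varphi:\R^n\to\R^n$ be piecewise affine and periodic.

(1) If $\varphi$ is the identity on a nonempty open set, then $\varphi=\id$.

(2) $\varphi$ has a fixed point.
\end{lemma}

\begin{proof}
Statement (1) holds for every periodic homeomorphism of a connected manifold, by Newman's theorem \cite{Newman}.

For (2), let $\varphi^m=\id$ and put $\psi(V)=\sum_{j=0}^{m-1}\|\varphi^j(V)\|_1$. This function is proper, piecewise affine and invariant under $\varphi$. On each piece write $\psi(V)=\langle a,V\rangle+b$, and choose $r$ larger than all the constants $b$. Wherever $\psi\ge r$ we have $\langle a,V\rangle>0$, so $\psi$ increases there along rays from the origin. Thus $\{\psi\le r\}$ is a nonempty, star-shaped, invariant compact polyhedron. It contains a fixed point by the Lefschetz theorem.
\end{proof}

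\begin{lemma}\label{lem:reduction}
Let $F$ be a periodic unimodular map over $\CC$, and let $N$ be the period of $\T F$. Then there is a periodic unimodular map in $n$ variables, over a perfect field of characteristic two, whose max-plus map has period $N$.
\end{lemma}

\begin{proof}
Extend the $2$-adic absolute value of $\Q$ to an algebraically closed field $k\supset\CC$ with $|k^\times|=\R_{>0}$. The residue field $\kappa$ is algebraically closed of characteristic two. Write $\T'$ for the operation defined by this absolute value.

By Lemmas \ref{lem:functor} and \ref{lem:topology}, the map $\T'F$ is periodic and has a fixed point $V$. Choose $\alpha$ with $(\log|\alpha_i|)_i=V$, and replace $F$ by $\alpha^{-1}F(\alpha x)$. This leaves $\T F$ unchanged and gives $\T'F(0)=0$. By Lemma \ref{lem:residue}, the residue of $F^j$ is $\bar F^j$ for all $j\ge0$. Hence $\bar F$ is periodic and unimodular over $\kappa$.

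Let $N'$ be the period of $\T\bar F$. Write the components of $F^{N'}$ as quotients of polynomials with $2$-adic Gauss norm one. For $V$ near $0$, only coefficients of absolute value one contribute to the maxima defining $\T'(F^{N'})(V)$. So $\T'(F^{N'})=\T(\bar F^{N'})=\id$ near $0$, and $\T'(F^{N'})=\id$ everywhere by Lemma \ref{lem:topology}.

The difference $\T(F^{N'})-\T'(F^{N'})$ is bounded, and $\T(F^{N'})$ is positively homogeneous. Therefore $\T(F^{N'})=\id$, and $N$ divides $N'$. The map $\bar F^{N'/N}$ has the required properties.
\end{proof}

\subsection{Definition of $C$}

Let $\kappa$ be a perfect field of characteristic two and $K=\kappa(x)$. Every $h\in K$ has a unique expression
\[
h=\sum_{e\in\{0,1\}^n}h_e^2\,x^e\qquad(h_e\in K).
\]
Define $C(h)=h_0$. This is the Cartier operator, written with respect to $\omega$. It is additive, and
\begin{equation}\label{eq:C}
C(u^2h)=u\,C(h),\qquad
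C\Bigl(\sum_ac_ax^a\Bigr)=\sum_{a\in2\Z^n}c_a^{1/2}x^{a/2}.
\end{equation}

\begin{lemma}\label{lem:C}
(1) If $F$ is unimodular over $\kappa$, then $C(h\circ F)=C(h)\circ F$.

(2) For generic $V$ we have $\deg_VC(h)\le\frac12\deg_Vh$. Equality holds if the leading exponent of $h$ lies in $2\Z^n$.
\end{lemma}

\begin{proof}
(1) The form $r\omega$ is the differential of a rational $(n-1)$-form exactly when $r\in\sum_jx_j\partial_jK$. Since $x_j\partial_j(u^2x^e)=e_ju^2x^e$, this is equivalent to $C(r)=0$. So $C(h)$ is the unique $u\in K$ for which $(h-u^2)\omega$ is exact. This description is preserved by $F^*$, because $F^*\omega=\omega$.

(2) Write $h=A/B$ with polynomials $A$ and $B$. Then $C(h)=C(AB)/B$, and the leading exponents of $h$ and $AB$ agree modulo $2$. Now apply (\ref{eq:C}) to $AB$.
\end{proof}

\subsection{Definition of $\Gamma$}\label{sec:Gamma}

Let $F$ be periodic and unimodular over $\kappa$, and let $N$ be the period of $\T F$. Fix a generic $V$, and set
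\[
\sigma h=h\circ F,\qquad V_j=(\T F)^j(V),\qquad \lambda(a)=\langle a,V\rangle,
\]
\[
\delta_j(h)=\deg_V(\sigma^jh)=\deg_{V_j}h .
\]
The points $V_j$ are generic, $\delta_j$ depends only on $j$ modulo $N$, and $\lambda$ is injective on $\Z^n$. Leading exponents are taken at $V$.

\begin{lemma}\label{lem:L}
There is a finite-dimensional $\kappa$-subspace $L\subset K$ such that

(1) $\sigma L=L$, and $C(hh')\in L$ for all $h,h'\in L$;

(2) some $h_*\in L$ satisfies $\delta_j(h_*)<\delta_0(h_*)=0$ for $0<j<N$.
\end{lemma}

\begin{proof}
We first show that the valuations $-\delta_0,\dots,-\delta_{N-1}$ are pairwise inequivalent. Otherwise $(\T F)^j(V_i)=cV_i$ for some $i$, some $0<j<N$ and some $c>0$. Periodicity and homogeneity give $c=1$. An integer matrix fixing a generic vector is the identity, so $(\T F)^j=\id$ near $V_i$. This contradicts Lemma \ref{lem:topology}.

By the approximation theorem for inequivalent valuations, there is $h_*\in K$ close to $1$ for $-\delta_0$ and close to $0$ for the others. It satisfies the conditions in (2).

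Since $\sigma$ has finite order, there are a polynomial $Q\neq0$ and an integer $r$ such that all $\sigma^jh_*$ lie in
\[
W=Q^{-1}\cdot\mathrm{span}_\kappa\{x^a\mid -r\le a_1,\dots,a_n\le r\}.
\]
By (\ref{eq:C}), we have $C(hh')\in W$ for $h,h'\in W$. By Lemma \ref{lem:C}(1), each $\sigma^jW$ has the same property. Take $L=\bigcap_j\sigma^jW$.
\end{proof}

Elements of distinct degrees are linearly independent, so each $\delta_j$ takes finitely many values on $L$. Let $\Gamma\subset\Z^n$ be the finite set of leading exponents of nonzero elements of $L$. For $a\in\Gamma$, set
\[
L_a=\{h\in L\mid\delta_0(h)=\lambda(a)\}.
\]
We call $\theta\in L_a$ \emph{minimal} if $\delta_j(\theta)\le\delta_j(h)$ for all $h\in L_a$ and all $j$.

\begin{lemma}\label{lem:minimal}
(1) Every $L_a$ contains a minimal element.

(2) If $\theta$ is minimal, then so is $\sigma\theta$.
\end{lemma}

\begin{proof}
(1) Choose $\theta\in L_a$ with $\sum_{j=0}^{N-1}\delta_j(\theta)$ as small as possible. Given $h\in L_a$, put $u_0=h$ and $u_{l+1}=C(\theta u_l)$. If $u_l\in L_a$, then $\theta u_l$ has leading exponent $2a$. Hence, by Lemma \ref{lem:C}(2) and induction, $u_l\in L_a$ and
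\[
\delta_j(u_l)\le(1-2^{-l})\,\delta_j(\theta)+2^{-l}\,\delta_j(h).
\]
As $\delta_j$ takes finitely many values on $L$, for large $l$ we get $\delta_j(u_l)\le\delta_j(\theta)$ for all $j$. The inequality is strict for any $j$ with $\delta_j(h)<\delta_j(\theta)$. By the choice of $\theta$, no such $j$ exists.

(2) Let $\theta\in L_a$ be minimal, and let $\sigma\theta\in L_b$. Choose a minimal $\theta'\in L_b$ and put $u=\sigma^{-1}\theta'$. Then $\delta_j(u)\le\delta_j(\theta)$ for all $j$.

Suppose that $\delta_0(u)<\delta_0(\theta)$. Choose $c\in\kappa$ so that $\sigma\theta$ and $c\theta'$ have the same leading monomial. Then $\theta-cu\in L_a$ and $\delta_1(\theta-cu)<\delta_1(\theta)$, which contradicts the minimality of $\theta$.

Hence $u\in L_a$, and so $\delta_j(\theta)\le\delta_j(u)$ for all $j$. Thus $\delta_j(\sigma\theta)=\delta_j(\theta')$ for all $j$, and $\sigma\theta$ is minimal.
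\end{proof}

For each $a\in\Gamma$ choose a minimal $\theta_a\in L_a$, and let $ga\in\Gamma$ be the leading exponent of $\sigma\theta_a$. This does not depend on the choice, since all minimal elements of $L_a$ have the same $\delta_1$. Lemma \ref{lem:minimal}(2) gives
\begin{equation}\label{eq:g}
\delta_j(\theta_a)=\lambda(g^ja)\qquad(j\ge0).
\end{equation}
Since $\delta_N=\delta_0$, the map $g$ is a permutation of $\Gamma$ with $g^N=\id$. It need not be linear. Let $H$ be the group it generates. We call two points \emph{congruent} if they agree modulo $2\Z^n$.

\begin{lemma}\label{lem:midpoint}
(1) $H$ has an orbit of length $N$.

(2) If $a,b\in\Gamma$ are congruent, then $c=(a+b)/2$ lies in $\Gamma$, and
\begin{equation}\label{eq:midpoint}
\lambda(\gamma c)\le\tfrac12\bigl(\lambda(\gamma a)+\lambda(\gamma b)\bigr)\qquad(\gamma\in H).
\end{equation}
\end{lemma}

\begin{proof}
(1) Let $a$ be the leading exponent of $h_*$. For $0<j<N$, minimality gives $\lambda(g^ja)\le\delta_j(h_*)<\lambda(a)$.

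(2) By Lemma \ref{lem:C}(2), the element $C(\theta_a\theta_b)$ of $L$ has leading exponent $c$. Hence
\[
\delta_j(\theta_c)\le\delta_j\bigl(C(\theta_a\theta_b)\bigr)\le\tfrac12\bigl(\delta_j(\theta_a)+\delta_j(\theta_b)\bigr).
\]
By (\ref{eq:g}), this is (\ref{eq:midpoint}).
\end{proof}

\subsection{The bound for the period}

\begin{theorem}\label{thm:main}
Let $F$ be a periodic rational map in $n$ variables over $\CC$ with $J(F)=\pm1$. Write the period of $\T F$ as $N=q_1\cdots q_s$, where the $q_i>1$ are powers of distinct primes $p_i$. Then
\[
N\le2^{n+s},\qquad\sum_{i=1}^s\lceil q_i/2\rceil\le2^n-1 .
\]
Consequently $N\le4^{n+1}$ for all $n$, and $N\le2^{n+O(n/\log n)}$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduction} we may work in characteristic two, with $\Gamma$ and $H$ as above. The group $H$ is cyclic of order $N$. Choose $\gamma_i\in H$ of order $p_i$. An element of $H$ moves either all points of an orbit or none. The orbits moved by $\gamma_i$ are exactly those whose length is divisible by $q_i$.

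Define the \emph{weight} of $a\in\Gamma$ by
\[
w(a)=\sum_{\gamma\in H}e^{\lambda(\gamma a)}.
\]
It is constant on orbits. Say that $\gamma$ \emph{lowers} $a$ if $\lambda(\gamma a)<\lambda(a)$. For distinct congruent points $a,b\in\Gamma$ with midpoint $c$, inequality (\ref{eq:midpoint}) has two consequences:
\begin{list}{}{}
\item (A) $w(c)<\max(w(a),w(b))$, because the exponential is increasing and strictly convex.
\item (B) If $\gamma$ lowers $a$, and lowers or fixes $b$, then $\gamma$ lowers $c$. In particular $\gamma c\ne c$.
\end{list}

\smallskip
\emph{The first inequality.} Among the orbits of length $N$, choose an orbit $O$ of least weight. For $\varepsilon\in\{\pm1\}^s$, let $O_\varepsilon$ be the set of points of $O$ lowered by all of $\gamma_1^{\varepsilon_1},\dots,\gamma_s^{\varepsilon_s}$. If two distinct points of $O_\varepsilon$ were congruent, their midpoint would have an orbit of length $N$ by (B), and a smaller weight by (A). Hence $|O_\varepsilon|\le2^n$.

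For $a\in O$, consider the $2^s$ distinct points $\gamma_1^{e_1}\cdots\gamma_s^{e_s}a$ with $e\in\{0,1\}^s$. Let $b$ be the one with the largest value of $\lambda$, and put $\varepsilon_i=1-2e_i$ for the corresponding $e$. Each $\gamma_i^{\varepsilon_i}b$ is another of these points, so $b\in O_\varepsilon$. The pair $(b,\varepsilon)$ determines $a$. Therefore
\[
N\le\sum_\varepsilon|O_\varepsilon|\le2^{n+s}.
\]

\smallskip
\emph{The second inequality.} List all orbits by increasing weight, breaking ties arbitrarily. For an orbit $O$, let $I(O)$ be the set of $i$ for which $O$ is the first orbit moved by $\gamma_i$. The nonempty sets $I(O)$ form a partition of $\{1,\dots,s\}$.

Suppose that $I(O)\neq\emptyset$, and put $\gamma=\prod_{i\in I(O)}\gamma_i$. Then $\gamma$ fixes every point of the earlier orbits and moves every point of $O$. A point $a\in O$ fails to be lowered by $\gamma$ exactly when $\gamma a$ is lowered by $\gamma^{-1}$. So, after replacing $\gamma$ by $\gamma^{-1}$ if necessary, the set $S(O)$ of points of $O$ lowered by $\gamma$ satisfies
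\[
|S(O)|\ge\Bigl\lceil\frac{|O|}2\Bigr\rceil\ge\Bigl\lceil\frac12\prod_{i\in I(O)}q_i\Bigr\rceil\ge\sum_{i\in I(O)}\Bigl\lceil\frac{q_i}2\Bigr\rceil .
\]
For the last step, note that coprime $u,v\ge2$ satisfy $uv\ge u+v+1$, and hence $\lceil uv/2\rceil\ge\lceil u/2\rceil+\lceil v/2\rceil$.

A point of $S(O)$ is congruent neither to another point of $S(O)$ nor to a point of an earlier orbit. Otherwise the midpoint would lie in an earlier orbit by (A), and would be moved by $\gamma$ by (B). Thus the union $S$ of the sets $S(O)$ consists of pairwise incongruent points.

Finally, let $a_0$ be the point of the first orbit with the least value of $\lambda$. No element lowers it, so $a_0\notin S$. By (A) it is congruent to no other point of the first orbit. By the preceding paragraph it is congruent to no point of $S$ in a later orbit. Hence $|S|+1\le2^n$, which gives the second inequality.

\smallskip
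\emph{The consequences.} Since $2\le\sqrt q$ for $q\ge4$, we have $2^s\le(4/\sqrt6)\sqrt N\le2\sqrt N$. The first inequality then gives $N\le4^{n+1}$. From $s!\le N\le4^{n+1}$ we obtain $s=O(n/\log n)$, and we use the first inequality once more.
\end{proof}

\section{Applications}

\subsection{The projection to $\Z$ in the presence of subtraction}

The algebra $\Omega$ of \cite{Ochiai} is the field $\Q(t)$ in another notation. Send an integer $a$ to $t^a$, the element $a+\eta$ to $-t^a$, and $-\infty$ to $0$. Send a tuple to the sum of the images of its entries. The defining relations of \cite{Ochiai} then identify the classes of tuples with $\Z[t,t^{-1}]$, and their formal differences with $\Q(t)$.

Under this identification, Max is addition and Plus is multiplication. The subalgebra $\Omega_0$ consists of the functions that are positive for large $t$, and $P$ is the degree in $t$. We extend $P$ to all nonzero elements as the degree. By a solution on $\Omega$ we mean a sequence $\xi_0,\xi_1,\dots$ in $(\Q(t)^\times)^n$ such that $F$ is defined at $\xi_j$ and $F(\xi_j)=\xi_{j+1}$.

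\begin{theorem}\label{thm:projection}
For a periodic rational map $F$ over $\CC$, the following are equivalent:

(a) $J(F)=\pm1$;

(b) $\T F$ is periodic;

(c) $\T F$ is injective on $\R^n$.

\noindent If $F$ has rational coefficients, they are also equivalent to:

(d) every orbit of $\T F$ in $\Z^n$ is the image under $P$ of a solution on $\Omega$.
\end{theorem}

\begin{proof}
Let $F^m=\id$. Lemma \ref{lem:functor} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear.

Assume (c). Let $V$ be generic, and let $M$ be the matrix of $\T F$ near $V$. Since $MV$ is generic, distinct monomials in $F_1,\dots,F_n$ have distinct degrees. So (\ref{eq:functor}) holds for generic $V$, and for all $V$ by continuity. It follows that $(\T F)^m=\id$, and hence $\det M=\pm1$. The entry $x_j\partial_jF_i/F_i$ differs from $M_{ij}$ by an element of negative degree. Thus $\ini_VJ(F)=\pm1$ for every generic $V$. A Laurent polynomial with this property is the constant $\pm1$. So it suffices to show that $J(F)$ has no pole in $(\CC^\times)^n$.

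Suppose that it has a pole along an irreducible hypersurface $Z\subset(\CC^\times)^n$, and let $\nu$ be the order of vanishing along $Z$. Using a matrix in $GL_n(\Z)$, choose monomials $G_1,\dots,G_n$ in the $F_i$ with $\nu(G_1)=e\ge0$ and $\nu(G_i)=0$ for $i\ge2$. The form
\[
F^*\omega=\pm\, d\log G_1\wedge\dots\wedge d\log G_n
\]
has at most a simple pole along $Z$, with residue $\pm e\,(d\log G_2\wedge\dots\wedge d\log G_n)|_Z$. This residue is nonzero. Hence $e>0$, and the restrictions of $G_2,\dots,G_n$ to $Z$ are algebraically independent.

Consequently the order of a Laurent polynomial in the $F_i$ is the least order of its terms. In other words, $\nu(h\circ F)=-\deg_Uh$ for all $h$, where $U=-(\nu(F_i))_i$. Write $U=\T F(V)$. Then (\ref{eq:functor}) gives $\nu=-\deg_V$. Since all $\nu(x_i)$ vanish, $V=0$ and $\nu$ is trivial. This contradiction proves (a).

Now let $F$ have rational coefficients. Assume (a), and let $V\in\Z^n$. Put $\xi_0=(c_1t^{V_1},\dots,c_nt^{V_n})$ with $c\in(\Q^\times)^n$. For each nonzero $h\in\Q(x)$, we have $P(h(\xi_0))=\deg_Vh$ when $c$ lies outside a hypersurface. There are only finitely many iterates of $F$. So for a suitable $c$ the solution exists and
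\[
P(\xi_j)=\T(F^j)(V)=(\T F)^j(V)\qquad(j\ge0),
\]
which is (d). Conversely, every solution satisfies $\xi_m=\xi_0$. So (d) gives $(\T F)^m=\id$ on $\Z^n$, and then on $\R^n$ by homogeneity and continuity.
\end{proof}

\subsection{Periods and finite groups of rational maps}

We call $F$ \emph{subtraction-free} if each $F_i$ is a quotient of polynomials with positive real coefficients.

\begin{lemma}\label{lem:kernel}
Let $G$ be a finite group of unimodular maps over $\CC$, and let $G_0$ be the kernel of $\T$ on $G$. Then $G_0$ embeds in $(\CC^\times)^n$. It embeds in $\{\pm1\}^n$ if the maps have real coefficients, and it is trivial if they are subtraction-free.
\end{lemma}

\begin{proof}
Fix a generic $V$. For $F\in G_0$ we have $\ini_VF_i=c_ix_i$, and $\ini_V(h\circ F)=(\ini_Vh)(cx)$. So $F\mapsto c$ is a homomorphism to $(\CC^\times)^n$.

Suppose that $c=(1,\dots,1)$ and $F^m=\id$. For $h\ne0$, the sum $\sum_{j=0}^{m-1}h\circ F^j$ has leading monomial $m\cdot\ini_Vh$, so it is nonzero. For $h=F_i-x_i$ this sum telescopes to zero. Hence $F=\id$, and the homomorphism is injective. The $c_i$ are roots of unity. They are real if $F$ is real, and positive if $F$ is subtraction-free.
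\end{proof}

\begin{theorem}\label{thm:period}
(1) Let $F$ be periodic with real coefficients, and suppose that $\T F$ is injective. Then $\T F$ has a period $N$ satisfying (\ref{eq:main}), and the period of $F$ is $N$ or $2N$.

(2) Let $F$ be periodic and subtraction-free. Then $F$ is unimodular, $F$ and $\T F$ have the same period, and this period satisfies (\ref{eq:main}).
\end{theorem}

\begin{proof}
No cancellation occurs when subtraction-free maps are composed. So in case (2) we have $(\T F)^j=\T(F^j)$, and $\T F$ is periodic. In both cases $F$ is therefore unimodular by Theorem \ref{thm:projection}. Apply Theorem \ref{thm:main}, and apply Lemma \ref{lem:kernel} to the cyclic group generated by $F$.
\end{proof}

\noindent{\it Remark.} Part (2) covers all periodic compositions of cluster mutations and permutations in $n$ variables. In part (1) neither hypothesis can be dropped. The maps $x\mapsto\zeta x$, with $\zeta$ a root of unity, have all periods, and so do real M\"obius maps.

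\medskip
For general finite groups we use two published theorems.
\begin{list}{}{}
\item (DH) If a finite $p$-group acts simplicially on a triangulated sphere $S^{n-1}$, then it also acts orthogonally on $S^{n-1}$ in such a way that, for each subgroup, the two fixed sets are mod $p$ homology spheres of the same dimension \cite{DH}.
\item (S) A finite group of order $d\ge3$ has a nilpotent subgroup of order at least $d^{1/(32\log\log d)}$ \cite{Sabatini}.
\end{list}

\begin{theorem}\label{thm:groups}
Let $G$ be a finite group of unimodular maps in $n\ge2$ variables over $\CC$, and let $d=|\T(G)|$. If $d\ge3$, then
\[
d^{1/(32\log\log d)}\le n!\,4^{n(n+1)} .
\]
Hence $d\le2^{O(n^2\log n)}$, with an effective absolute constant. We have $|G|\le2^nd$ for real coefficients, and $|G|=d$ for subtraction-free maps.
\end{theorem}

\begin{proof}
Choose a complete fan on whose cones all elements of $\T(G)$ are linear. The common refinement of its images is invariant. After barycentric subdivision, we obtain a faithful simplicial action of $\T(G)$ on the sphere of rays.

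Let $B$ be a nilpotent subgroup of $\T(G)$, and let $B_p$ be one of its Sylow subgroups. The fixed set of a nontrivial element is a proper subpolyhedron of $S^{n-1}$, so it has no homology in degree $n-1$. The representation $B_p\to O(n)$ given by (DH) is therefore faithful.

Complex representations of $p$-groups are monomial. So $B_p$ has a diagonalizable subgroup $A_p$ whose index is a power of $p$ dividing $n!$. Since $B=\prod_pB_p$, the group $A=\prod_pA_p$ is abelian, is generated by $n$ elements, and has index dividing $n!$. Each generator has order at most $4^{n+1}$ by Theorem \ref{thm:main}. Hence $|B|\le n!\,4^{n(n+1)}$, and (S) gives the inequality. The last assertion is Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Periodic recursive equations}

\begin{example}
The equation of Cs\"ornyei and Laczkovich \cite{CL,BedfordKim},
\[
x_{j+3}=\frac{x_{j+2}-x_{j+1}-1}{x_j},
\]
has period $8$. None of its solutions lies in $\Omega_0$, because a positive solution would be strictly increasing. So the projection of \cite{Ochiai} never applies. However, $J=-1$. By Theorem \ref{thm:projection}, every integer solution of
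\[
X_{j+3}=\max(0,X_{j+1},X_{j+2})-X_j
\]
comes from a solution on $\Omega$. For instance, the initial values $t,t^5,t^2$ give the leading terms
\[
1,\quad5,\quad2,\quad4+\eta,\quad-1+\eta,\quad2,\quad-2+\eta,\quad3,\quad1,\quad5,\quad2,\ \dots
\]
Erasing $\eta$ leaves a solution of the max-plus equation with period $8$.
\end{example}

\begin{example}
The equation $x_{j+1}=(x_j-1)/(x_j+1)$, considered in \cite{Ochiai}, has period $4$ and $J=2x/(x^2-1)$. Its max-plus equation is $X_{j+1}=0$. This is not periodic, in agreement with Theorem \ref{thm:projection}.
\end{example}

\begin{example}
For $n=1$, the second inequality in (\ref{eq:main}) gives $N\le2$, attained by $x\mapsto1/x$. For $n=2$ it leaves exactly $N=1,\dots,6$. The periods $2,3,4,5,6$ are attained, in this order, by
\[
x_{j+2}=x_j,\qquad\frac1{x_jx_{j+1}},\qquad\frac1{x_j},\qquad\frac{1+x_{j+1}}{x_j},\qquad\frac{x_{j+1}}{x_j}.
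\]
In particular, Brown's equation $X_{j+2}=|X_{j+1}|-X_j$, which has period $9$ \cite{CNR}, comes from no periodic rational map of the plane, whatever signs or complex coefficients are allowed.
\end{example}

\noindent{\it Remark.} The list for $n=2$ can also be read off from the analysis of surfaces in \cite{Wang}. The first dimension not treated there is $n=4$. In this case $N\le2^{4+s}$ forces $s\le4$. If $s\le3$, then $N\le128$. If $s=4$, then $N\le256$, and so $N=210$. Thus every subtraction-free periodic equation of order four has period at most $210$.

\begin{thebibliography}{99}
\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma: From soliton equations to integrable cellular automata through a limiting procedure, Phys. Rev. Lett. {\bf 76} (1996) 3247--3250.
\bibitem{Ochiai} T. Ochiai: Inversible Max-Plus algebras and integrable systems, arXiv:nlin/0405067.
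\bibitem{KL} A. Kasman and S. Lafortune: When is negativity not a problem for the ultra-discrete limit?, arXiv:nlin/0609034.
\bibitem{Ormerod} C. M. Ormerod: Tropical geometric interpretation of ultradiscrete singularity confinement, arXiv:0802.1959.
\bibitem{CNR} G. Cairns, Y. Nikolayevsky and G. Rossiter: Piecewise linear periodic maps of the plane with integer coefficients, arXiv:1407.3364.
\bibitem{Moraga} J. Moraga: On a toroidalization for klt singularities, arXiv:2106.15019.
\bibitem{PS} Yu. Prokhorov and C. Shramov: Jordan property for Cremona groups, Amer. J. Math. {\bf 138} (2016) 403--418.
\bibitem{Birkar} C. Birkar: Singularities of linear systems and boundedness of Fano varieties, Ann. of Math. {\bf 193} (2021) 347--405.
\bibitem{Wang} J. Wang: Jordan bounds for volume-preserving Cremona groups, arXiv:2511.15933.
\bibitem{LN} G. Levitt and J.-L. Nicolas: On the maximum order of torsion elements in $GL(n,\Z)$ and $\mathrm{Aut}(F_n)$, J. Algebra {\bf 208} (1998) 630--642.
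\bibitem{BK} M. Brion and S. Kumar: Frobenius Splitting Methods in Geometry and Representation Theory, Birkh\"auser (2005).
\bibitem{Minkowski} H. Minkowski: Geometrie der Zahlen, Teubner (1910).
\bibitem{Usnich} A. Usnich: Symplectic automorphisms of $\mathbf{CP}^2$ and the Thompson group $T$, arXiv:math/0611604.
\bibitem{GHK} M. Gross, P. Hacking and S. Keel: Birational geometry of cluster algebras, Algebr. Geom. {\bf 2} (2015) 137--175.
\bibitem{DR} J. Diller and R. Roeder: Equidistribution without stability for toric surface maps, arXiv:2304.00992.
\bibitem{BL} H. Blum and Y. Liu: Valuative independence for Calabi--Yau varieties, arXiv:2604.27890.
\bibitem{Newman} M. H. A. Newman: A theorem on periodic transformations of spaces, Quart. J. Math. {\bf 2} (1931) 1--8.
\bibitem{DH} R. M. Dotzel and G. C. Hamrick: $p$-group actions on homology spheres, Invent. Math. {\bf 62} (1981) 437--442.
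\bibitem{Sabatini} L. Sabatini: Nilpotent subgroups of class $2$ in finite groups, Proc. Amer. Math. Soc. {\bf 150} (2022) 3241--3244.
\bibitem{CL} M. Cs\"ornyei and M. Laczkovich: Some periodic and non-periodic recursions, Monatsh. Math. {\bf 132} (2001) 215--236.
\bibitem{BedfordKim} E. Bedford and K. Kim: Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy, arXiv:1101.1614.
\end{thebibliography}

\end{document}
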